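\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dw}{\dot w}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\kil}[2]{\langle\!\langle #1,\,#2\rangle\!\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill{\bf Q.E.D.}\bigskip}

\begin{document}

\title{\bf Dressing vector fields, Liouville forms on Schubert cells,
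and Lu's formula for Kostant's harmonic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction and Notation}
\label{sec_intro}

The aim of this note is to prove Lu's formula for Kostant's harmonic
forms directly from the definitions of its two sides.

\bigskip
Let $G/B \cong K/T$ be the flag manifold of a complex semi-simple Lie
group, and let $\Sigma_w$ be the Schubert cell of a Weyl group element
$w$. This cell carries two natural forms of top degree. One is the
restriction of the $K$-invariant form $s^w$ of Kostant \cite{Ko}. The
other is the Liouville form $\mu_w$ that $\Sigma_w$ has as a symplectic
leaf of the Bruhat-Poisson structure \cite{LW, So}. The main theorem of
\cite{Lu} (Theorem 4.3 there, Theorem \ref{thm_main} below) computes
their ratio:
\[
s^w|_{\Sigma_w} \;=\; a_w^{\,2w^{-1}\rho}\,\mu_w
\;=\; e^{\la \phi_w,\, 2iH_\rho\ra}\,\mu_w .
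\]
Here $a_w$ is an Iwasawa projection and $\phi_w$ is the moment map of
the torus action.

\bigskip
We know of two earlier proofs. Lu \cite{Lu} builds coordinates on
$\Sigma_w$ from a reduced word for $w$, computes $a_w$ and the Haar
measure in them by induction on the length of $w$, splits the symplectic
form into $SU(2)$ factors, and compares the results with a restriction
formula quoted from \cite{Ko}. Evens and Lu \cite{EL} recover the
theorem from the Poisson harmonicity of $s^w$. That route needs
Kostant's theorem that $s^w$ is annihilated by his operator $\partial$,
together with their identification of $\partial$ with a twisted
Koszul-Brylinski operator.

\bigskip
The proof given here uses no coordinates, reduced words, induction or
harmonic theory, and it quotes no theorem about $s^w$. With $\nu$ the
suitably normalized Haar form on the unipotent group that acts simply
transitively on $\Sigma_w$, we check that
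\begin{itemize}
\item (Proposition \ref{prop_leaf}) \quad
$\phi_w = w(\log a_w)$ \ and \ $\mu_w = a_w^{-2\rho}\,\nu$;
\item (Proposition \ref{prop_kostant}) \quad
$s^w|_{\Sigma_w} = a_w^{-2(\rho - w^{-1}\rho)}\,\nu$.
\end{itemize}
The second item is a comparison of weights. Both formulas in the first
item come from a single expression for the derivative of $\log a_w$. We
apply it once to the generator of the torus action, and once to the
result of contracting the Poisson tensor with the Lie bracket.

\bigskip
These formulas are not new: the first two are Corollaries 3.5 and 3.6 of
\cite{Lu}, and the third is Kostant's. Several steps also have
precedents. Lemma \ref{lem_dress} is the standard description of
dressing vector fields \cite{STS, LW}, and the identity
(\ref{eq_p}) behind it is a form of \cite[Proposition 1.2]{CP}. The
idea of obtaining a moment map by differentiating an Iwasawa projection
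goes back to Lu and Ratiu \cite{LR}; it is used for symmetric spaces in
\cite{FO, Pi, CP}, and Pickrell \cite{Pi} also finds the symplectic
volume in that setting, by a determinant calculation. The bracket
computation that produces $2iH_\rho$ is the one that gives the modular
vector field in \cite{ELW, EL}. We claim no originality for the weight
argument, which is in the spirit of \cite{Ko}. Our contribution is to
obtain $\mu_w$ on every cell from Cartan's formula for the Lie
derivative, and so to reduce the theorem to these few steps.

\bigskip
Section \ref{sec_aw} differentiates $a_w$, Section \ref{sec_bruhat}
treats $\phi_w$ and $\mu_w$, and Section \ref{sec_kostant} treats $s^w$
and concludes. The Appendix, which is not needed for the proof, deduces
the coordinate formulas of \cite{Lu} from the theorem.

\bigskip
Our notation and signs follow \cite{Lu}. Let $G$ be a connected complex
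semi-simple Lie group with Iwasawa decomposition $G = KAN$, Borel
subgroup $B = TAN$ and Weyl group $W$. Gothic letters denote Lie
algebras, so that $\fa = i\ft$ and $\fg = \fn_- + \fh + \fn$ with
$\fh = \ft + \fa$. Write $\kil{\cdot}{\cdot}$ for the Killing form and
$\xi \mapsto \bar\xi$ for the conjugation of $\fg$ that fixes $\fk$.
For $\lambda \in \fh^*$ define $H_\lambda \in \fh$ by
$\kil{H_\lambda}{\cdot} = \lambda$, and put
$a^\lambda = e^{\lambda(\log a)}$ for $a \in A$. Choose root vectors
with $\kil{E_\alpha}{E_{-\alpha}} = 1$ and
$\bar E_\alpha = -E_{-\alpha}$. For $\alpha > 0$ the elements
\[
X_\alpha = E_\alpha - E_{-\alpha}, \qquad
Y_\alpha = i(E_\alpha + E_{-\alpha})
\]
lie in $\fk$ and satisfy $[X_\alpha, Y_\alpha] = 2iH_\alpha$. Let
$\rho = \frac12 \sum_{\alpha>0}\alpha$.

The $G$-invariant real form
$\la\cdot,\cdot\ra = \Im\kil{\cdot}{\cdot}$ vanishes on
$\fk\times\fk$ and on $\fn\times\ft$. It identifies $\fa + \fn$ with
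$\fk^*$ and $\fa$ with $\ft^*$. Note that
\begin{equation}
\label{eq_rho}
\la y,\, 2iH_\rho\ra = 2\rho(y) \qquad (y \in \fa).
\end{equation}
Let $p: \fg \to \fk$ be the projection along $\fa + \fn$. The group $G$
acts on $K \cong G/AN$; we write $g \circ k$ for the $K$-component of
$gk$. {\em Tangent vectors of $K$ are always identified with elements
of $\fk$ by right translation.} For $\xi \in \fa + \fn$, let $\xi_K$ be
the vector field on $K$ generated by $\xi$, and let $\xi^r$ be the right
invariant $1$-form $\la\xi,\cdot\ra$.

\section{The map $a_w$ and its derivative}
\label{sec_aw}

Fix $w \in W$, of length $l$, and a representative $\dw \in K$. Let
$\beta_1, \dots, \beta_l$ be the positive roots that $w$ makes negative,
and set
\[
\delta = \beta_1 + \dots + \beta_l = \rho - w^{-1}\rho, \qquad
e_j = \Ad_{\dw} E_{-\beta_j}.
\]
The $e_j$ form a complex basis of the Lie algebra $\fn_w$ of
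$N_w = N \cap \dw N_- \dw^{-1}$. This basis is orthonormal for the
Hermitian form $-\kil{\xi}{\bar\eta}$. Let $\nu$ be the left invariant
volume form on $N_w$ with
$\nu(e_1, ie_1, \dots, e_l, ie_l) = 1$.

For $n \in N_w$, write
\begin{equation}
\label{eq_iwasawa}
n\dw = kam, \qquad k \in K,\ a \in A,\ m \in N,
\end{equation}
and define $a_w(n) = a$. Equivalently, $a_w(n)$ is the $A$-component of
$\dw^{-1}n\dw$. The maps $n \mapsto k \mapsto kT$ are diffeomorphisms
\[
N_w \;\longrightarrow\; C_{\dw} := N_w \circ \dw
\;\longrightarrow\; \Sigma_w = B\dw B/B,
\]
and we use them to identify these three manifolds. The fields $\xi_K$
with $\xi \in \fn_w$ then generate the left translations of $N_w$. In
particular, they span every tangent space.

\begin{lem}
\label{lem_aw}
For $\xi \in \fa + \fn$ and $k \in K$ we have
$\xi_K(k) = \Ad_k\, p\, \Ad_k^{-1}\xi$. If $\xi \in \fn_w$ and
$x, x' \in \ft$, then at $k \in C_{\dw}$,
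\begin{equation}
\label{eq_key}
\xi_K \la \log a_w,\, x\ra \;=\; \la \xi,\ \Ad_k x - x'\ra .
\end{equation}
\end{lem}

\pf Put $\eta = \Ad_k^{-1}\xi$, and let $\exp(t\eta) = k_t a_t m_t$ be
the Iwasawa decomposition. The velocities of $k_t, a_t, m_t$ at $t = 0$
are the components $p\eta, \eta_{\fa}, \eta_{\fn}$ of $\eta$. The first
claim follows from $\exp(t\xi)\circ k = kk_t$. In the situation of
(\ref{eq_iwasawa}) we have $\exp(t\xi)\,n\dw \in kk_t\,a_t a\,N$, so
$\xi_K \log a_w = \eta_{\fa}$. Since $\fk$ and $\fn$ annihilate $\ft$,
we get
$\la\eta_{\fa}, x\ra = \la\eta, x\ra = \la\xi, \Ad_k x\ra$ and
$\la\xi, x'\ra = 0$.
\qed

\section{The Bruhat-Poisson structure on a cell}
\label{sec_bruhat}

We first recall the definitions \cite{LW, So}. The formula
\[
\pi(k) = \Lambda - \Ad_k\Lambda, \qquad
\Lambda = \tfrac12 \sum_{\alpha>0} X_\alpha \wedge Y_\alpha,
\]
defines a Poisson structure on $K$. Its image in $K/T$ is the
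Bruhat-Poisson structure. The sets $C_{\dw} \subset K$ and
$\Sigma_w \subset K/T$ are symplectic leaves, so the projection
identifies their symplectic forms. This common form $\Omega_w$ is
determined by
\[
i_{\tilde\pi(\theta)}\Omega_w = -\theta|_{C_{\dw}}, \qquad
\text{where } \tilde\pi(\theta) = \pi(\theta, \cdot),
\]
for all covectors $\theta$. The Liouville form is
$\mu_w = \Omega_w^l/l!$. If $V_x$ is the vector field on $\Sigma_w$
generated by $x \in \ft$ under left translation, the moment map
$\phi_w : \Sigma_w \to \ft^* \cong \fa$ is characterized by
$i_{V_x}\Omega_w = d\la\phi_w, x\ra$ and $\phi_w(\dw T) = 0$.

\begin{lem}
\label{lem_dress}
For $\xi \in \fa + \fn$ we have $\tilde\pi(\xi^r) = -\xi_K$, and
therefore $i_{\xi_K}\Omega_w = \xi^r|_{C_{\dw}}$.
\end{lem}

\pf For $\xi \in \fg$ set
$\tilde\Lambda\xi = \frac12\sum_{\alpha>0}
\bigl(\la\xi, X_\alpha\ra Y_\alpha - \la\xi, Y_\alpha\ra X_\alpha\bigr)$.
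Then
\begin{equation}
\label{eq_p}
p\,\xi - \tilde\Lambda\xi = \tfrac12(\xi + \bar\xi).
\end{equation}
Indeed, both sides equal $\xi$ on $\fk$, both vanish on $\fa$, and both
equal $\frac12\bigl((\Re c)X_\alpha + (\Im c)Y_\alpha\bigr)$ at
$\xi = cE_\alpha$ with $\alpha > 0$. Hence $p - \tilde\Lambda$ commutes
with $\Ad_k$. For $\xi \in \fa + \fn = \ker p$ this gives
\[
\tilde\pi(\xi^r)(k)
= (\tilde\Lambda - \Ad_k\tilde\Lambda\Ad_k^{-1})\,\xi
= (p - \Ad_k\,p\,\Ad_k^{-1})\,\xi = -\xi_K(k)
\]
by Lemma \ref{lem_aw}.
\qed

\begin{prop}
\label{prop_leaf}
We have 1) $\phi_w = w(\log a_w)$, and 2) $\mu_w = a_w^{-2\rho}\,\nu$.
\end{prop}

\pf Throughout, $\xi \in \fn_w$.

1) Left translation by $t \in T$ on $\Sigma_w$ is $n \mapsto tnt^{-1}$
on $N_w$. By (\ref{eq_iwasawa}), it is
$k \mapsto t\,k\,\dw^{-1}t^{-1}\dw$ on $C_{\dw}$. So
$V_x(k) = x - \Ad_k(w^{-1}x)$. By Lemma \ref{lem_dress} and
(\ref{eq_key}),
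\[
\Omega_w(V_x, \xi_K) = -\xi^r(V_x)
= \la\xi,\ \Ad_k(w^{-1}x) - x\ra
= \xi_K\la w(\log a_w),\, x\ra .
\]
This proves 1), because the $\xi_K$ span the tangent spaces and
$a_w(e) = e$.

2) By Cartan's formula and Lemma \ref{lem_dress},
$L_{\xi_K}\Omega_w = d\xi^r|_{C_{\dw}}$. For any $2$-form $\sigma$ on the
leaf we have $\sigma \wedge \Omega_w^{l-1}/(l-1)! = \sigma(\pi)\,\mu_w$,
as one sees in a symplectic basis. Hence
\[
L_{\xi_K}\mu_w = (d\xi^r)(\pi)\,\mu_w .
\]
The Maurer-Cartan equation for right invariant forms reads
$d\xi^r(y \wedge z) = \la\xi, [y,z]\ra$ for $y, z \in \fk$. Since
$\frac12\sum_{\alpha>0}[X_\alpha, Y_\alpha] = 2iH_\rho$, formulas
(\ref{eq_key}) and (\ref{eq_rho}) give
\[
(d\xi^r)(\pi) = \la\xi,\ 2iH_\rho - \Ad_k(2iH_\rho)\ra
= -\xi_K\bigl(2\rho(\log a_w)\bigr).
\]
Thus $L_{\xi_K}(a_w^{2\rho}\mu_w) = 0$, that is, $a_w^{2\rho}\mu_w$ is a
left invariant form on $N_w$.

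It remains to evaluate this form at $n = e$. On $\fn_-$ the map $p$ is
$\eta \mapsto \eta + \bar\eta$, and $\Ad_{\dw}^{-1}\fn_w \subset \fn_-$.
So $\eta_K(\dw) = \eta + \bar\eta$ for $\eta \in \fn_w$, and at $n = e$,
\[
\Omega_w(\xi, \eta) = \la\xi,\ \eta + \bar\eta\ra
= \Im\kil{\xi}{\bar\eta}.
\]
Therefore $e_1, ie_1, \dots, e_l, ie_l$ is a symplectic basis, with
$\Omega_w(e_j, ie_j) = 1$, and $\mu_w = \nu$ at $e$.
\qed

\section{Kostant's forms and Lu's theorem}
\label{sec_kostant}

We take the definition of $s^w$ from \cite{Ko}, in the form given in
\cite[Section 4]{Lu}. Regard each root vector $E_\alpha$ as the complex
valued covector $\kil{E_\alpha}{\cdot}$ on $\fk/\ft$. A $T$-invariant
element of $\wedge^l\fn_- \otimes \wedge^l\fn$ then defines a
$K$-invariant $2l$-form on $K/T$, where we read
$u_1\wedge\dots\wedge u_l \otimes v_1\wedge\dots\wedge v_l$ as
$u_1\wedge v_1\wedge\dots\wedge u_l\wedge v_l$. (The ordering only fixes
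an overall sign. Ours makes $s^w$ positive on $\Sigma_w$, as it is in
\cite{Lu}.) Define
\[
h = (\tfrac i2)^l\, E_{-\beta_1}\wedge\dots\wedge E_{-\beta_l}
\otimes E_{\beta_1}\wedge\dots\wedge E_{\beta_l},
\qquad
R = -2L_0\sum_{\alpha>0}\ad_{E_{-\alpha}}\otimes\ad_{E_\alpha}.
\]
Here $L_0$ multiplies a monomial whose first factor has weight
$-\lambda$ by $(\|\rho\|^2 - \|\rho-\lambda\|^2)^{-1}$, or by $0$ when
this is undefined. Kostant's form is the finite sum
\[
s^w = h + Rh + R^2h + \cdots .
\]
Each application of $R$ adds a positive root to the weight of the second
factor. Writing $\hgt$ for the height of a weight, we see that
\begin{equation}
\label{eq_tri}
\parbox{0.8\textwidth}{$s^w - h$ is a sum of terms $u \otimes v$, where
$v \in \wedge^l\fn$ is a weight vector whose weight has height greater
than $\hgt\delta$.}
\end{equation}
This is all that we need to know about $s^w$.

\begin{prop}[Kostant]
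\label{prop_kostant}
We have $s^w|_{\Sigma_w} = a_w^{-2\delta}\,\nu$.
\end{prop}

\pf Identify $\fk/\ft$ with $\fg/\fb$. For $\alpha > 0$, the covector
$E_\alpha$ becomes the complex linear form
$\zeta_\alpha = \kil{E_\alpha}{\cdot}$, which takes the coefficient of
$E_{-\alpha}$. The covector $E_{-\alpha}$ becomes $-\bar\zeta_\alpha$.
Hence
$h = \bigwedge_j \frac i2\,\zeta_{\beta_j}\wedge\bar\zeta_{\beta_j}$.

Let $n\dw = kam$ as in (\ref{eq_iwasawa}). For $\xi \in \fn_w$,
\[
n\exp(t\xi)\,\dw B = k\exp\bigl(t\Ad_{am}\Ad_{\dw}^{-1}\xi\bigr)B .
\]
So translation by $k^{-1}$, which preserves $s^w$, takes the left
invariant frame $(e_j, ie_j)$ at $n$ to the vectors $(f_j, if_j)$ in
$\fg/\fb$, where $f_j = \Ad_{am}E_{-\beta_j}$. Since $N$ raises weights,
\[
f_1\wedge\dots\wedge f_l
= a^{-\delta}\,E_{-\beta_1}\wedge\dots\wedge E_{-\beta_l}
+ (\text{terms with weights of height} > -\hgt\delta).
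\]
Only opposite weights pair non-trivially. Each $v$ in (\ref{eq_tri})
therefore vanishes on $f_1\wedge\dots\wedge f_l$. Being a complex linear
$l$-form, it restricts to zero on the complex span of the $f_j$, and so
does $s^w - h$. For the same reason
$\det(\zeta_{\beta_i}(f_j)) = a^{-\delta}$. Thus
\[
s^w(f_1, if_1, \dots, f_l, if_l) = h(f_1, if_1, \dots, f_l, if_l)
= \bigl|\det(\zeta_{\beta_i}(f_j))\bigr|^2 = a^{-2\delta},
\]
as required.
\qed

\begin{thm}[Lu]
\label{thm_main}
For every $w \in W$,
\[
s^w|_{\Sigma_w} \;=\; a_w^{\,2w^{-1}\rho}\,\mu_w
\;=\; e^{\la\phi_w,\,2iH_\rho\ra}\,\mu_w .
\]
\end{thm}

\pf Propositions \ref{prop_kostant} and \ref{prop_leaf} give
$s^w|_{\Sigma_w} = a_w^{2\rho - 2\delta}\mu_w$, and
$\rho - \delta = w^{-1}\rho$. By Proposition \ref{prop_leaf} and
(\ref{eq_rho}),
$\la\phi_w, 2iH_\rho\ra = 2\rho(w\log a_w) = 2(w^{-1}\rho)(\log a_w)$.
\qed

\begin{rem}
{\em The proof uses neither $ds^w = 0$ nor $\partial s^w = 0$. The
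theorem holds for every invariant form satisfying (\ref{eq_tri}), and in
particular for the monomial $h$ itself.}
\end{rem}

\section{Appendix: Relation to Lu's coordinates}
\label{sec_app}

In \cite{Lu} the theorem is also written out in coordinates. We now
deduce that version. The only further input is the following result of
Soibelman \cite{So}. Let
$w = \sigma_{\gamma_1}\cdots\sigma_{\gamma_l}$ be a reduced word, let
$\dot\gamma_j \in K$ represent $\sigma_{\gamma_j}$, and let
$\dw = \dot\gamma_1\cdots\dot\gamma_l$. Then multiplication in $K$ is a
symplectic diffeomorphism
\[
C_{\dot\gamma_1}\times\dots\times C_{\dot\gamma_l}
\longrightarrow C_{\dw}.
\]
Put $\check H_\alpha = 2H_\alpha/\kil{\alpha}{\alpha}$ and
$\check E_\alpha = \sqrt{2/\kil{\alpha}{\alpha}}\,E_\alpha$. Lu's
coordinates $z_1, \dots, z_l$ are obtained by writing the $j$th factor
as $k_j = \exp(z_j\check E_{\gamma_j})\circ\dot\gamma_j$.

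For a simple root $\gamma$, the Iwasawa decomposition of
$SL(2,\mathbb C)$ gives
$\log a_{\sigma_\gamma} = \frac12\log(1+|z|^2)\check H_\gamma$, and
$\nu = i\,dz\wedge d\bar z/\kil{\gamma}{\gamma}$. So by Proposition
\ref{prop_leaf},
\[
\Omega_{\sigma_\gamma}
= \frac{i}{\kil{\gamma}{\gamma}}\,\frac{dz\wedge d\bar z}{1+|z|^2},
\qquad
\phi_{\sigma_\gamma} = -\tfrac12\log(1+|z|^2)\,\check H_\gamma .
\]
Set $w_j = \sigma_{\gamma_1}\cdots\sigma_{\gamma_{j-1}}$ and
$\alpha_j = w_j\gamma_j$. With $t_j = w_j^{-1}(t)$, the action of
$t \in T$ on $C_{\dw}$ sends $k_1\cdots k_l$ to
$\prod_j t_jk_jt_{j+1}^{-1}$. Thus $t$ acts on the $j$th factor as $t_j$
does, and $\phi_w = \sum_j w_j\phi_{\sigma_{\gamma_j}}$. It follows that
\[
\Omega_w = \sum_{j=1}^l \frac{i}{\kil{\alpha_j}{\alpha_j}}\,
\frac{dz_j\wedge d\bar z_j}{1+|z_j|^2},
\qquad
\phi_w = -\frac12\sum_{j=1}^l \log(1+|z_j|^2)\,\check H_{\alpha_j}.
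\]
Theorem \ref{thm_main} now reads
\[
s^w|_{\Sigma_w} = \bigwedge_{j=1}^l
\frac{i}{\kil{\alpha_j}{\alpha_j}}\,
(1+|z_j|^2)^{-\rho(\check H_{\alpha_j})-1}\,dz_j\wedge d\bar z_j .
\]
Integrating one factor at a time, as in \cite{Lu}, gives the value
$\prod_j \pi/\kil{\rho}{\alpha_j}$ found by Kostant and Kumar \cite{KK}
for $\int_{\Sigma_w}s^w$. Finally, the coordinate expressions for $a_w$
and for the Haar measure, which \cite{Lu} proves by induction, can be
read off from $\log a_w = w^{-1}\phi_w$ and $\nu = a_w^{2\rho}\mu_w$.

\end{document}
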